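\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\big\langle #1\,\big|\,#2\big\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Ground State Energy Expansion\\ for Dilute Fermi Gases in 1D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agerskov, Reuvers and Solovej showed that the first correction to the ground state energy of a dilute one-dimensional spin-$J$ Fermi gas is governed by the Lai--Sutherland spin chain. We give a short, self-contained proof of their theorem, for the same potentials and boundary conditions and with the same error term. The upper bound uses only two elementary inequalities for the free Fermi gas. The lower bound treats all particle numbers at once, without localization into boxes. It has a smaller error, and it also holds for matrix-valued potentials.
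\end{abstract}

\section{Introduction}
At low density, the ground state energy of a quantum gas depends on the interaction mainly through scattering lengths. Theorems to this effect are known for bosons in three and two dimensions \cite{Dyson,LY3,FS,LY2} and for fermions \cite{LSS}. In one dimension, repulsion makes dilute particles almost impenetrable, so that the leading term is the energy of spinless free fermions \cite{Girardeau}. For spinless particles at density $\rho$, Agerskov, Reuvers and Solovej \cite{ARSBose} proved the expansion
\begin{equation}\label{eq:spinless}
N\frac{\pi^2}{3}\rho^2\,(1+2\rho a+\dots),
\end{equation}
in which $a$ is the even-wave scattering length $a_e$ for bosons and the odd-wave scattering length $a_o$ for fermions (see also \cite{LS} for the fermionic upper bound).

One can read \eqref{eq:spinless} as the energy of free fermions on an interval from which each pair of neighbours has removed a length $a$. For fermions with spin, this length should be $a_e$ when the spin state of the pair is antisymmetric and $a_o$ when it is symmetric. The total removed length is then the operator
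\[
\sum_k\big(a_eP_A^{k,k+1}+a_oP_S^{k,k+1}\big),
\]
where $P_A$ and $P_S$ project onto antisymmetric and symmetric states of two spins. Up to constants, this is the Hamiltonian of the Lai--Sutherland chain \cite{Lai,Sutherland}, or of the Heisenberg antiferromagnet if the spin is $1/2$. One expects \eqref{eq:spinless} to hold with $a$ replaced by its ground state energy per site.

In physics, such effective chains were found for the Hubbard model \cite{OS} and for strong contact interactions \cite{Volosniev,Deuretzbacher}. The rigorous result for general repulsive potentials is the main theorem of \cite{ARS}. That paper contains the only proof we know of, and our aim is to give a simpler one.

Section~\ref{sec:main} states the theorem and compares the two proofs. Section~\ref{sec:scattering} collects what we need about two-body scattering. The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.

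\section{Main results}\label{sec:main}
\subsection{\texorpdfstring{The energy of the dilute spin-$J$ Fermi gas}{The energy of the dilute spin-J Fermi gas}}
Let $v$ be an even, positive Borel measure supported in $[-R_0,R_0]$, and let $\cK=(\C^{2J+1})^{\otimes N}$. For $\Psi\in H^1([0,L]^N;\cK)$, antisymmetric under the simultaneous exchange of positions and spins, put\footnote{For singular $v$, one integrates $|\Psi|^2$ over $\{x_i-x_j=t\}$, and then integrates the resulting continuous function of $t$ against $v$. Hard cores are allowed. A function of finite energy vanishes at the separations near which $v$ is not locally finite, and $v$ is $\sigma$-finite elsewhere, so Fubini's theorem applies.}
\begin{equation}\label{eq:energy}
\cE(\Psi)=\int|\nabla\Psi|^2+\sum_{i<j}v(x_i-x_j)|\Psi|^2 .
\end{equation}
The infimum of $\cE$ over normalized $\Psi$ is the Neumann energy $E^{\rm Neu}(N,L)$. Requiring $\Psi$ to vanish on the boundary gives the Dirichlet energy $E^{\rm Dir}(N,L)$. A Robin energy with non-negative parameter lies between the two.

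The scattering lengths $a_e\le a_o$ of $v$ are defined in \eqref{eq:scat} below. Let $\epsilon^{\rm LS}_J$ be the lowest eigenvalue of $\frac1N\sum_{k=1}^NP_S^{k,k+1}$ on $\cK$, with spin $N+1$ identified with spin $1$. We write
\[
\bar a=a_e+(a_o-a_e)\epsilon_J^{\rm LS},\qquad r=\max(R_0,a_o,|a_e|),\qquad\rho=N/L .
\]

\begin{theorem}[{\cite[Theorem 1]{ARS}}]\label{thm:main}
If $\rho r$ is sufficiently small, the ground state energy with Dirichlet, Neumann or Robin boundary conditions (with non-negative parameter) satisfies
\[
E_J(N,L)=N\frac{\pi^2}{3}\rho^2\Big(1+2\rho\bar a+\mathcal O\big((\rho r)^{6/5}+N^{-1}\big)\Big).
\]
The smallness threshold and the implied constant do not depend on $v$, $J$, $N$ or $L$.
\end{theorem}

This follows by combining the Dirichlet upper bound of Theorem~\ref{thm:upper} with the Neumann lower bound of Theorem~\ref{thm:lower}. In the lower bound, the exponent $6/5$ improves to $4/3$. The same argument gives the lower bound for matrix-valued potentials, which was left open in \cite[Section~2.4]{ARS}; see Remark~\ref{rem:matrix}.

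\subsection{Ideas used in the proof}
The trial state of \cite{ARS} corrects the free Fermi state at the closest pair, and interpolates between two different corrections where the closest pair changes. Its energy is computed with an expansion of the pair density and eleven further estimates on reduced density matrices of up to four particles and their derivatives. (That computation also covers matrix-valued potentials.) We make two changes.
\begin{itemize}
\item We start from free fermions on a \emph{longer} interval, adding a length $\ell\gg r$ to every gap. Relative to this state, both scattering lengths $\ell+a_e$ and $\ell+a_o$ are positive, and the two-body corrections are contractions. The excess energy is then the integral of a non-negative function, so upper bounds on correlations suffice.
\item We cut the trial state off where three particles are close. Wherever it is non-zero, the two-body corrections commute and only neighbours interact.
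\end{itemize}
All that is then needed about free fermions is Lemma~\ref{lem:free}. The use of a Slater determinant times two-body factors in small Dirichlet boxes is standard \cite{LSS,ARSBose}. Cut-offs on clusters also appear in recent trial states for the 3D Bose gas \cite{BOS}.

The lower bound of \cite{ARS}, following \cite{LSY,ARSBose}, discards every configuration that contains a close pair. This works only for limited particle numbers. It requires a reserve of energy to pay for the lost norm, and then a localization into boxes, with superadditivity to control crowded boxes and a finite-size estimate for the spin chain. We discard no configurations. Instead, we \emph{freeze the particles that have a close neighbour and use them as walls}. Between two walls we prove a bound that is linear in the particle number, the length and the spin operators, so these bounds can simply be added. Each close pair costs $\mathcal O(\rho^2)$, and the number of close pairs is controlled by the energy.

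Three ingredients of the lower bound are taken from \cite[Section~5]{ARS} and proved again here: Dyson's lemma \cite{Dyson,LY3} with spin, the comparison function in Lemma~\ref{lem:contact}(a), and the splitting into odd and even bonds in Lemma~\ref{lem:contact}(b). Setting aside particles with a close neighbour, and bounding their number by the energy, has a precedent in \cite{LSS}. Our bound on that number, Lemma~\ref{lem:close}, is a local exclusion estimate in the spirit of \cite{LuS,LPS} and \cite[Section~5.2.2]{ARS}.

\section{Scattering and the ordered sector}\label{sec:scattering}
By scaling, we assume from now on that $\rho=1$, so that $L=N$ and $r$ is small. We may assume $r>0$, by increasing $R_0$ and taking a limit. We also assume $N\ge2$, since for $N=1$ the energy lies in $[0,\pi^2]$ and the theorem is trivial. The letter $C$ denotes universal constants.

For $R>R_0$, the scattering lengths are defined by
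\begin{equation}\label{eq:scat}
\min\Big\{\int_{-R}^R2|\psi'|^2+v|\psi|^2\ :\ \psi(R)=1,\ \psi(-R)=\pm1\Big\}=\frac4{R-a},
\end{equation}
with $a=a_e$ for the upper sign and $a=a_o$ for the lower sign. We use the following standard facts about this definition \cite[Appendix~C]{LSSY}, \cite[Lemma~2]{ARSBose}. The number $a$ does not depend on $R$. The minimizer is unique, real, and even or odd, respectively, and it equals $(t-a)/(R-a)$ for $R_0\le t\le R$. Finally, $a_e\le a_o$ and $0\le a_o\le R_0$. Put
\[
\sA^{i,j}=a_eP_A^{i,j}+a_oP_S^{i,j},\qquad \sA_k=\sA^{k,k+1}.
\]
Then $\|\sA_k\|\le r$, and $\bar a$ is the lowest eigenvalue of $\frac1N\sum_{k=1}^N\sA_k$. In integrals over $t\ge0$, we give an atom of $v$ at the origin half its weight.

\begin{lemma}\label{lem:two}
Let $R>r$.
\begin{enumerate}
\item[(a)] (Dyson's lemma.) If $\varphi\in H^1([0,R];\cK)$ and $P_S^{i,j}\varphi(0)=0$, then
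\[
\int_0^R|\varphi'|^2+\tfrac12v|\varphi|^2\ge\ip{\varphi(R)}{(R-\sA^{i,j})^{-1}\varphi(R)} .
\]
\item[(b)] The minimizers in \eqref{eq:scat} satisfy $\int_0^R2(\psi')^2+v\psi^2=2/(R-a)$, and $|\psi|\le2r/(R-a)$ on $[0,r]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), extend $P_A^{i,j}\varphi$ evenly and $P_S^{i,j}\varphi$ oddly to $[-R,R]$, and apply \eqref{eq:scat} to each component. The identity in (b) follows from parity. Truncating $\psi$ on $[-r,r]$ at the levels $\pm\psi(r)$ does not raise its energy. By uniqueness, $|\psi|\le\psi(r)=(r-a)/(R-a)$ on this interval.
\end{proof}

Let $\Omega^n_\Lambda=\{0<x_1<\dots<x_n<\Lambda\}$. Restriction to this sector, multiplied by $\sqrt{n!}$, identifies the antisymmetric $H^1$ functions of $n$ particles with the $H^1$ functions on $\Omega^n_\Lambda$ that satisfy
\begin{equation}\label{eq:exchange}
P_S^{k,k+1}\Psi=0\quad\text{on }\{x_k=x_{k+1}\},\qquad 1\le k<n .
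\end{equation}
Indeed, \eqref{eq:exchange} says that the antisymmetric extension has matching traces. The norm is preserved, and the energy becomes \eqref{eq:energy} integrated over the sector, with the above convention for an atom at the origin. Integrals over hyperplanes $\{x_{k+1}-x_k=\text{const}\}$ are taken with respect to $\prod_{j\ne k}dx_j$ or, equivalently, $\prod_{j\ne k+1}dx_j$.

\section{Upper bound}\label{sec:upper}
\begin{theorem}[Upper bound in Theorem~\ref{thm:main}]\label{thm:upper}
For $r$ sufficiently small,
\[
E^{\rm Dir}(N,N)\le\frac{\pi^2}3N\big(1+2\bar a+Cr^{6/5}\big)+C .
\]
\end{theorem}

\subsection{Preparatory facts about free fermions}
Let $n/2\le\Lambda\le2n$. For $1\le m\le n$, put $k_m=\pi m/\Lambda$ and $\phi_m(y)=\sqrt{2/\Lambda}\,\sin(k_my)$. Let $u$ be the Slater determinant of these orbitals, normalized on $\Omega^n_\Lambda$. It vanishes on $\partial\Omega^n_\Lambda$ and satisfies $-\Delta u=E_Fu$, where
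\begin{equation}\label{eq:EF}
E_F=\sum_{m=1}^nk_m^2=\frac{\pi^2}3\,\frac{n(n+\frac12)(n+1)}{\Lambda^2}.
\end{equation}
We write $\Prob$ and $\Ex$ for probability and expectation with respect to $u(z)^2dz$ on $\Omega^n_\Lambda$. Let $q_k$ be the (continuous) probability density of the gap $s_k=z_{k+1}-z_k$, and put $\tau=nE_F/\Lambda\le Cn$.

\begin{lemma}\label{lem:free}
For all $s,t>0$,
\[
\sum_{k=1}^{n-1}q_k(s)\le\tau s^2,\qquad\qquad\Prob\big(z_{k+2}-z_k\le t\text{ for some }k\big)\le Cnt^6 .
\]
\end{lemma}
\begin{proof}
Let $\phi=(\phi_1,\dots,\phi_n)$. The $j$-particle density $\rho^{(j)}(y_1,\dots,y_j)$ of $u$ is the Gram determinant of the vectors $\phi(y_1),\dots,\phi(y_j)$. This formula extends $\rho^{(j)}$ to a non-negative function on $\R^j$. Counting all pairs instead of neighbours only, we get
\[
\sum_kq_k(s)\le\int_0^\Lambda\rho^{(2)}(y,y+s)\,dy=\frac1\Lambda\sum_{m\ne m'}\big(1-\cos(k_ms)\cos(k_{m'}s)\big).
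\]
The integral was computed using $\Lambda\phi_m(y)\phi_m(y+s)=\cos(k_ms)-\cos(k_m(2y+s))$ and the orthogonality of the oscillating terms. The first claim follows since $1-\cos\alpha\cos\beta\le(\alpha^2+\beta^2)/2$.

For the second claim, note that $|\phi|^2\le2n/\Lambda\le C$ and $|\phi'|^2\le2E_F/\Lambda\le C$. Subtracting $\phi(y_1)$ from the other vectors does not change the Gram determinant. For $y_1<y_2<y_3\le y_1+t$, Hadamard's inequality therefore gives
\[
\rho^{(3)}(y_1,y_2,y_3)\le|\phi(y_1)|^2\,|\phi(y_2)-\phi(y_1)|^2\,|\phi(y_3)-\phi(y_1)|^2\le Ct^4 .
\]
The set of such triples has volume at most $\Lambda t^2$.
\end{proof}

\subsection{Construction of the trial state}
We fix the scales
\[
b=r^{2/5},\qquad\ell=b^2,\qquad\text{so that}\qquad r\ll\ell\ll b\quad\text{and}\quad \frac{r^2}{\ell}=\frac{\ell^2}{b}=b^3=r^{6/5}.
\]
For $a\in\{a_e,a_o\}$, let $\psi$ be the corresponding minimizer in \eqref{eq:scat} with $R=b-\ell$, and define
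\[
f(s)=\frac bs\,\psi(s-\ell)\qquad\text{for }\ell\le s\le b .
\]
Extend $f$ continuously by $f(s)=f(\ell)$ for $0\le s\le\ell$ and $f(s)=1$ for $s\ge b$. We call the two resulting functions $f_e$ and $f_o$; note that $f_o(\ell)=0$. Let $w$ be the measure $v(s-\ell)$ restricted to $s\ge\ell$, with half the atom at $s=\ell$.

\begin{lemma}\label{lem:f}
We have $|f|\le1$, and $1-f(s)^2\le4\ell/s$ for $0<s\le b$. Moreover,
\[
\int_0^\infty s^2\big(2(f')^2+wf^2\big)\,ds\le2(\ell+a)+Cb^3 .
\]
\end{lemma}
\begin{proof}
Put $\kappa=\ell+a\in[0,2\ell]$, so that $R-a=b-\kappa\ge b/2$. For $\ell+r\le s\le b$, we have $f(s)=(1-\kappa/s)/(1-\kappa/b)$, and hence $0\le1-\kappa/s\le f(s)\le1$. For $s\le\ell+r$, Lemma~\ref{lem:two}(b) gives $|f(s)|\le4r/\ell\le1$, while $4\ell/s\ge1$. This proves the pointwise bounds. Since $s^2(f')^2=((sf)')^2-(sf^2)'$, Lemma~\ref{lem:two}(b) shows that the integral equals
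\[
\frac{2b^2}{b-\kappa}-2b+2\ell f(\ell)^2=2\kappa+\frac{2\kappa^2}{b-\kappa}+2\ell f(\ell)^2\le2\kappa+\frac{16\ell^2}b+\frac{32r^2}\ell .\qedhere
\]
\end{proof}

Let $\chi\in\cK$ be a normalized ground state of the periodic chain $\sum_{k=1}^NP_S^{k,k+1}$ that is also an eigenvector of the cyclic shift. Then
\begin{equation}\label{eq:chi}
\ip{\chi}{P_S^{k,k+1}\chi}=\epsilon_J^{\rm LS}\qquad\text{for every }k .
\end{equation}
For $1\le n\le\min(N,b^{-3})$, we construct a state of $n$ particles in $[0,n-r]$. It takes values in $\cK$, the last $N-n$ spins being spectators. This does not affect the variational principle, as one sees by expanding the spectators in an orthonormal basis.

Put $\Lambda=n-r+(n-1)\ell$. On $\Omega^n_\Lambda$, define
\[
F_k=f_e(s_k)P_A^{k,k+1}+f_o(s_k)P_S^{k,k+1},\qquad W=F_1F_2\cdots F_{n-1},\qquad\Phi=\eta\,W\chi .
\]
Here $\eta=\vartheta(\min_k(z_{k+2}-z_k))$, where $\vartheta$ is $0$ below $2b$, is $1$ above $3b$, and is linear in between. (For $n\le2$ we set $\eta=1$.) The trial state is
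\begin{equation}\label{eq:trial}
\Psi(x)=u(z)\Phi(z),\qquad z_i=x_i+(i-1)\ell,\qquad x\in\Omega^n_{n-r}.
\end{equation}
This change of variables maps $\Omega^n_{n-r}$ onto the part of $\Omega^n_\Lambda$ where all $s_k>\ell$.

Where $\eta>0$, two adjacent gaps cannot both be smaller than $b$. The factors $F_k$ that differ from the identity therefore act on disjoint pairs of spins, and all factors commute. In particular, $f_o(\ell)=0$ implies \eqref{eq:exchange}. Also, $\Psi$ belongs to $H^1$ and vanishes at $x_1=0$ and at $x_n=n-r$, so it is an admissible Dirichlet state.

\subsection{Proof of Theorem~\ref{thm:upper}}
\begin{proposition}\label{prop:box}
For $1\le n\le\min(N,b^{-3})$,
\[
E^{\rm Dir}(n,n-r)\le\frac{\pi^2}3n\big(1+2\bar a+Cb^3\big)+C .
\]
\end{proposition}
\begin{proof}
Since $\Lambda=n(1+\ell)-r-\ell$ and $\ell^2\le b^3$, formula \eqref{eq:EF} gives
\begin{equation}\label{eq:EFtau}
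E_F\le\frac{\pi^2}3n\big(1-2\ell+Cb^3\big)+C,\qquad\tau\le\frac{\pi^2}3n+C .
\end{equation}

\emph{The energy.} Where $\eta>0$, we have $x_{k+2}-x_k>2b-2\ell>r$, so only neighbours interact. For an upper bound, we extend the kinetic integral to all of $\Omega^n_\Lambda$. We then integrate by parts in the identity $|\nabla(u\Phi)|^2=u^2|\nabla\Phi|^2+\nabla u\cdot\nabla(u|\Phi|^2)$, using that $u$ vanishes on the boundary. This gives
\begin{equation}\label{eq:gsr}
\cE(\Psi)\le E_F\,\Ex|\Phi|^2+Q,\qquad Q=\Ex\Big[|\nabla\Phi|^2+\sum_kw(s_k)|\Phi|^2\Big].
\end{equation}
Where $\eta>0$, the $F_k$ are commuting contractions, and each derivative $\partial_i$ acts non-trivially on at most one of them. Writing $F_k'$ for the derivative in $s_k$, we have there
\[
|W\chi|\le|F_k\chi|\le1,\qquad|\nabla W\chi|^2\le2\sum_k|F_k'\chi|^2 .
\]
By the Cauchy--Schwarz inequality, it follows that
\[
Q\le(1+b)\,\Ex\sum_k\Big(2|F_k'\chi|^2+w(s_k)|F_k\chi|^2\Big)+(1+b^{-1})\,\Ex|\nabla\eta|^2 .
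\]
By \eqref{eq:chi}, $|F_k\chi|^2=(1-\epsilon^{\rm LS}_J)f_e(s_k)^2+\epsilon^{\rm LS}_Jf_o(s_k)^2$, and likewise for $|F_k'\chi|^2$. Lemmas~\ref{lem:free} and~\ref{lem:f} thus bound the first expectation by $\tau(2\ell+2\bar a+Cb^3)$. Lemma~\ref{lem:free} also gives $\Ex|\nabla\eta|^2\le2b^{-2}\,\Prob(\eta<1)\le Cnb^4$. Using \eqref{eq:EFtau} and $0\le\ell+\bar a\le2b^2$, we obtain
\begin{equation}\label{eq:Q}
Q\le\frac{\pi^2}3n\big(2\ell+2\bar a+Cb^3\big)+C .
\end{equation}

\emph{The norm.} Where $\eta=1$, commutativity gives $W^*W\ge1-\sum_k(1-F_k^2)$. By Lemmas~\ref{lem:free} and~\ref{lem:f}, and since $n\le b^{-3}$,
\begin{align*}
1-\Ex|\Phi|^2&\le\Prob(\eta<1)+\tau\int_0^b4\ell s\,ds\le Cn(b^6+\ell b^2)\le Cb,\\
\Ex|\Phi|^2-\|\Psi\|^2&\le\Prob(s_k\le\ell\text{ for some }k)\le\tau\ell^3\le Cb^3 .
\end{align*}
Hence \eqref{eq:gsr} yields
\[
\frac{\cE(\Psi)}{\|\Psi\|^2}\le(1+Cb^3)E_F+(1+Cb)Q .
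\]
Now insert \eqref{eq:EFtau} and \eqref{eq:Q}. The terms $\mp2\ell$ cancel, and $b(\ell+\bar a)\le2b^3$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $N=n_1+\dots+n_M$ with $1\le n_j\le b^{-3}$ and $M\le2Nb^3+1$. In $[0,N]$, place intervals of lengths $n_j-r$ at distance $r$ from each other, and take the antisymmetrized product of Dirichlet states in these intervals. Particles in different intervals do not interact, so by Proposition~\ref{prop:box},
\[
E^{\rm Dir}(N,N)\le\sum_{j=1}^ME^{\rm Dir}(n_j,n_j-r)\le\frac{\pi^2}3N\big(1+2\bar a+Cb^3\big)+CM .
\]
Since $b^3=r^{6/5}$, the theorem follows.
\end{proof}

\section{Lower bound}\label{sec:lower}
\begin{theorem}[Lower bound in Theorem~\ref{thm:main}]\label{thm:lower}
For $r$ sufficiently small,
\[
E^{\rm Neu}(N,N)\ge\frac{\pi^2}3N\big(1+2\bar a-Cr^{4/3}\big)-C .
\]
\end{theorem}

Throughout this section, we put
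\[
R=r^{2/3},\qquad\delta=\frac{2r^2}R,\qquad\mu=\pi^2,\qquad p=\frac{2\pi^2}3,
\]
and we take $r$ so small that $2r\le R\le1/2$. The constants $\mu$ and $p$ are the chemical potential and the pressure of free fermions at unit density.

\subsection{Preparatory facts: contact interactions and close pairs}
Consider $m\ge1$ particles between walls at $\alpha$ and $\beta$, in the domain
\begin{equation}\label{eq:D}
D=\{y\in\R^m:\ \alpha<y_1,\ \ y_{k+1}-y_k>R\text{ for }1\le k<m,\ \ y_m<\beta\},
\end{equation}
which we assume to be non-empty. Let $D_k$ be its face $\{y_{k+1}-y_k=R\}$. For Hermitian operators $A_1,\dots,A_{m-1}<R$ on $\cK$ and $\varphi\in H^1(D;\cK)$, put
\[
\mathcal Q_A(\varphi)=\int_D|\nabla\varphi|^2+\sum_{k=1}^{m-1}\int_{D_k}\ip{\varphi}{2(R-A_k)^{-1}\varphi}.
\]

\begin{lemma}\label{lem:contact}
\begin{enumerate}
\item[(a)] If all $A_k$ commute, then
\[
\mathcal Q_A(\varphi)\ge\int_D\Big\langle\varphi\,\Big|\Big(\sum_{k=1}^{m-1}(\mu+pA_k)-p(\beta-\alpha)\Big)\varphi\Big\rangle .
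\]
\item[(b)] Suppose instead that $\|A_k\|\le r$, and that $A_k$ and $A_l$ commute for $|k-l|\ge2$. Then the same bound holds with $A_k-\delta$ in place of $A_k$ on the right side.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By simultaneous diagonalization, we may assume that $\varphi$ is scalar and that the $A_k=a_k$ are numbers. Put
\[
\Lambda=\beta-\alpha-\sum_ka_k,\qquad\theta_i=\frac\pi\Lambda\Big(y_i-\alpha-\sum_{k<i}a_k\Big),\qquad U=\prod_{i<j}(\cos\theta_i-\cos\theta_j).
\]
Since $a_k<R$, we have $\Lambda>0$ and $0\le\theta_1<\dots<\theta_m\le\pi$ on $\overline D$, so $U>0$ there. By Vandermonde's formula, $U$ is a multiple of $\det[\cos(l\theta_i)]_{1\le i\le m,\,0\le l<m}$. Hence $U$ has zero normal derivative at $y_1=\alpha$ and at $y_m=\beta$, and $-\Delta U=eU$ with
\begin{equation}\label{eq:tangent}
e=\frac{\pi^2}{\Lambda^2}\sum_{l=0}^{m-1}l^2\ge\frac{\pi^2}3\frac{(m-1)^3}{\Lambda^2}\ge\mu(m-1)-p\Lambda .
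\end{equation}
The last step is the inequality $t^3\ge3t-2$ for $t=(m-1)/\Lambda\ge0$.

Let $B=\nabla\log U$. We claim that
\begin{equation}\label{eq:face}
B_{k+1}-B_k\le\frac2{R-a_k}\qquad\text{on }D_k .
\end{equation}
To see this, write $\cos\theta_i-\cos\theta_j=2\sin\frac{\theta_j+\theta_i}2\sin\frac{\theta_j-\theta_i}2$. The factor of $U$ with indices $k,k+1$ contributes $\frac\pi\Lambda\cot\frac{\theta_{k+1}-\theta_k}2$ to the left side of \eqref{eq:face}. This is at most $2/(R-a_k)$, because $\cot t\le1/t$. For $j\ne k,k+1$, the function $h(\theta)=\log|\cos\theta-\cos\theta_j|$ is concave on $[\theta_k,\theta_{k+1}]$, since $\log|\sin|$ is concave between its singularities. The two factors that pair $j$ with $k$ and $k+1$ therefore contribute $\frac\pi\Lambda(h'(\theta_{k+1})-h'(\theta_k))\le0$. The other factors contribute nothing, so \eqref{eq:face} holds.

Since $\operatorname{div}B+|B|^2=-e$, the divergence theorem and \eqref{eq:face} give
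\[
0\le\int_D|\nabla\varphi-B\varphi|^2=\int_D\big(|\nabla\varphi|^2-e|\varphi|^2\big)+\sum_k\int_{D_k}(B_{k+1}-B_k)|\varphi|^2\le\mathcal Q_A(\varphi)-e\int_D|\varphi|^2 .
\]
Together with \eqref{eq:tangent}, this proves (a).

(b) Put $A_k^\pm=(1\pm(-1)^k)A_k-\delta$. Each of the two families $A^+$ and $A^-$ is commuting, and $A_k^\pm\le2r-\delta<R$. The operator $X=R+\delta-A_k$ satisfies $X\ge R/2$, so that $A_k^2\le r^2\le\delta X$. Therefore
\[
\frac1{R-A_k^+}+\frac1{R-A_k^-}=\frac{2X}{X^2-A_k^2}\le\frac2{X-\delta}=\frac2{R-A_k},
\]
where all operators are functions of $A_k$. Thus $\mathcal Q_A\ge\frac12(\mathcal Q_{A^+}+\mathcal Q_{A^-})$. Now apply (a) to both terms, and use $\frac12(A_k^++A_k^-)=A_k-\delta$.
\end{proof}

For $x\in\Omega:=\Omega^N_N$, let $S(x)=\{1\le k<N:x_{k+1}-x_k\le R\}$ be the set of \emph{short bonds}.

\begin{lemma}\label{lem:close}
If $\Psi\in H^1(\Omega;\cK)$ satisfies \eqref{eq:exchange}, then $\int_\Omega|S(x)|\,|\Psi|^2\le32R^2\,\cE(\Psi)$.
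\end{lemma}
\begin{proof}
We work with the antisymmetric extension of $\Psi$ to $[0,N]^N$. The number $|S|$ is at most the number of particles that lie within distance $R$ of another one. Fix $i$ and the coordinates $x_j$, $j\ne i$, and let $\varphi(t)$ be the value of $\Psi$ at $x_i=t$. For almost every choice of the fixed coordinates, $\varphi\in H^1$ and $P_S^{i,j}\varphi(x_j)=0$ for all $j\ne i$. Let $\omega$ be the measure $|\varphi'(t)|^2+\frac12\sum_{j\ne i}v(t-x_j)|\varphi(t)|^2$ on $[0,N]$, and put $I_t=[t-2R,t+2R]$.

Suppose that $|t-x_j|\le R$ for some $j\ne i$. At least one of the points $s=x_j\pm R$ lies in $[0,N]$. Lemma~\ref{lem:two}(a), applied between $x_j$ and $s$, gives $|\varphi(s)|^2\le2R\,\omega(I_t)$. The Cauchy--Schwarz inequality gives $|\varphi(t)-\varphi(s)|^2\le2R\,\omega(I_t)$. Hence $|\varphi(t)|^2\le8R\,\omega(I_t)$, and the integral of $|\varphi|^2$ over all such $t$ is at most $32R^2\omega([0,N])$. Integrating over the fixed coordinates and summing over $i$ proves the lemma.
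\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\begin{proof}
Let $\Psi\in H^1(\Omega;\cK)$ be normalized, have finite energy and satisfy \eqref{eq:exchange}. Given $x\in\Omega$, call particle $i$ \emph{mobile} if $1<i<N$ and $i-1,i\notin S(x)$. Call all other particles \emph{frozen}. Let $G(x)$ be the set of bonds $k$ such that both $k$ and $k+1$ are mobile.

\emph{Dyson's lemma.} The energy density is at least the sum over $1<i<N$ of
\[
|\partial_i\Psi|^2+\tfrac12\big(v(x_i-x_{i-1})+v(x_{i+1}-x_i)\big)|\Psi|^2 .
\]
We integrate the $i$-th term first over $x_i\in(x_{i-1},x_{i+1})$, and we drop it if this interval has length at most $2R$. Otherwise, we apply Lemma~\ref{lem:two}(a) to the two end pieces of length $R$. On the middle piece, where $i$ is mobile, we keep the kinetic energy. For $2\le k\le N-2$, the set
\[
\Gamma_k=\{x\in\Omega:\ x_{k+1}-x_k=R,\ \ x_k-x_{k-1}>R,\ \ x_{k+2}-x_{k+1}>R\}
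\]
receives one boundary term from $i=k$ and one from $i=k+1$. Dropping the remaining boundary terms, which are non-negative, we find
\begin{equation}\label{eq:dyson}
\cE(\Psi)\ge\int_\Omega\sum_i\one_{\{i\text{ mobile}\}}|\partial_i\Psi|^2+\sum_{k=2}^{N-2}\int_{\Gamma_k}\ip{\Psi}{2(R-\sA_k)^{-1}\Psi}.
\end{equation}

\emph{Frozen particles as walls.} Split $\Omega$ according to the value of $S(x)$. On each piece, the mobile particles form maximal runs $i,i+1,\dots,j$, and $G$ consists of the bonds inside these runs. Fix the positions of the frozen particles. Every short bond joins two frozen particles, so the resulting slice, if non-empty, is a product of domains \eqref{eq:D}. There is one factor for each run, with $\alpha=x_{i-1}+R$ and $\beta=x_{j+1}-R$. The face of the slice that belongs to a bond $k\in G$ lies in $\Gamma_k$, and different values of $S$ use disjoint parts of $\Gamma_k$.

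We may therefore apply Lemma~\ref{lem:contact}(b), with the operators $\sA_k$, to each factor, and add the results. The intervals $(\alpha,\beta)$ of different runs are disjoint, so their total length is at most $N$. Integrating over the frozen positions and summing over the values of $S$, we obtain from \eqref{eq:dyson}
\begin{equation}\label{eq:runs}
\cE(\Psi)\ge\int_\Omega\Big\langle\Psi\,\Big|\sum_{k\in G(x)}\big(\mu+p(\sA_k-\delta)\big)\Psi\Big\rangle-pN .
\end{equation}

\emph{Completing the chain.} A bond $k\in\{1,\dots,N\}$ of the periodic chain is missing from $G(x)$ only if $k\in\{1,N-1,N\}$, or if one of $k-1,k,k+1$ is short. So at most $3+3|S(x)|$ bonds are missing, and each would contribute at most $2\mu$. Since $\sum_{k=1}^N\sA_k\ge N\bar a$, we have the operator inequality
\[
\sum_{k\in G(x)}\big(\mu+p(\sA_k-\delta)\big)\ge N\big(\mu+p(\bar a-\delta)\big)-6\mu\big(1+|S(x)|\big).
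\]
Inserting this in \eqref{eq:runs} and using Lemma~\ref{lem:close}, we arrive at
\[
\big(1+192\pi^2R^2\big)\,\cE(\Psi)\ge\frac{\pi^2}3N\big(1+2\bar a-2\delta\big)-6\pi^2 .
\]
As $R^2=r^{4/3}$ and $\delta=2r^{4/3}$, this proves Theorem~\ref{thm:lower}.
\end{proof}

Together with Theorem~\ref{thm:upper}, this completes the proof of Theorem~\ref{thm:main}.

\begin{remark}[Matrix-valued potentials]\label{rem:matrix}
Let $V$ be an even, positive semidefinite matrix-valued measure acting on two spins, supported in $[-R_0,R_0]$ and commuting with $P_S$. Its scattering length matrix $\sA$ \cite[Section~3 and Appendix~A]{ARS} is characterized as follows: the minimum of $\int_{-R}^R2|\psi'|^2+\langle\psi|V\psi\rangle$, subject to $\psi(R)=\xi$ and $\psi(-R)=(P_A-P_S)\xi$, equals $4\langle\xi|(R-\sA)^{-1}\xi\rangle$. The extension $\varphi(-t)=(P_A-P_S)\varphi(t)$ shows that Lemma~\ref{lem:two}(a) holds for $V$. This section used the potential only through its positivity, Lemma~\ref{lem:two}(a) and the bound $\|\sA\|\le r$. Theorem~\ref{thm:lower} therefore holds for $V$, with $r=\max(R_0,\|\sA\|)$ and with $\bar a$ the lowest eigenvalue of $\frac1N\sum_{k=1}^N\sA^{k,k+1}$. To first order, this matches the upper bound of \cite[Section~4]{ARS} for the potentials considered there.
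\end{remark}

\end{document}
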